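# A short proof of the Sum-of-Squares bin packing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csirik, Johnson, Kenyon, Orlin, Shor and Weber proved that the Sum-of-Squares algorithm has expected waste $O(\sqrt n)$ whenever the optimal expected waste is sublinear. When the optimal expected waste is bounded, they proved that its expected waste is either $O(1)$ or $\Theta(\log n)$, according to a combinatorial criterion. We give a short, self-contained proof of all these statements. The main tools are a deterministic inequality for item prices and one Lyapunov function, the distance from the profile of the packing to a cone.

## 1. Introduction

Fix an integer bin capacity $B\ge2$. Item sizes $S,S_1,S_2,\dots$ are independent with a common distribution whose support is $U\subseteq\{1,\dots,B\}$. A *size* always means an element of $U$.

The *level* of a bin is the total size of its items. A bin is *open* if its level lies strictly between $0$ and $B$. The *profile* of a packing is $x=(x_0,\dots,x_B)$, where $x_h$ counts the open bins of level $h$, so that $x_0=x_B=0$. The *waste* is $\sum_h(1-h/B)x_h$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum norm.

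The *Sum-of-Squares* algorithm SS puts each arriving item into a new bin, or an open bin where it fits, so as to minimize the resulting $|x|^2$. Ties are broken by any fixed rule, which may depend on the history. Let $W_n$ be the waste of SS after $n$ items. Let $w_n$ be the expected waste of an optimal packing of these items.

Write $g\preceq h$ if $h-g$ is a sum of sizes, possibly empty and with repetition allowed. A level $h$ is *live* if $h\preceq B$. It is a *dead end* if $0\preceq h$ but $h$ is not live. A dead end $h$ is *nontrivial* if some list of sizes makes SS reach $x_h\ge2$.

**Theorem 1** (Csirik et al. [1, Theorems 2.4, 3.4 and 3.11]).

- **(a)** If $w_n=o(n)$, then $\mathbb EW_n<\sqrt{2nB}$ for all $n\ge1$.
- **(b)** If $w_n=O(1)$ and there is no nontrivial dead end, then $\mathbb EW_n=O(1)$.
- **(c)** If $w_n=O(1)$ and there is a nontrivial dead end, then $\mathbb EW_n=\Theta(\log n)$.

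### Previous work

SS was introduced in [2]. The proof in [1] is the only proof of the whole of Theorem 1 that I know. It relies on the Courcoubetis–Weber classification of distributions [3] and on Hajek's drift theorem [4]. Its authors describe the two halves of (c) as "by a substantial margin the most complicated proofs in the paper".

Later work improved the worst-case bound for SS [5]. Gupta and Radovanović [6] gave related primal–dual algorithms with expected waste $w_n+O(\sqrt n)$ for every distribution. They quote the upper bounds of Theorem 1 from [1].

### What is new

The contribution is the proof, which replaces each main component of the original.

| Step | In [1] | Here |
|---|---|---|
| One-step drift | The Courcoubetis–Weber theorem, an ideal packing and a randomized comparison algorithm | One deterministic inequality, summed over the optimal bins (Lemmas 1–2) |
| Potential for (b) and (c) | Two potentials, the second requiring "reduction graphs" and a long case analysis of its increments | The distance to a cone, whose increments are automatically bounded (Lemma 3) |
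| Counts at dead ends | Tracking individual bins under last-in-first-out tie-breaking | A one-line invariant (Lemma 5) |
| Lower bound | An exact analysis from the empty packing, then a coupling of two executions | The same invariant, with no coupling (Lemma 7) |

The only non-elementary result used is the central limit theorem for bounded i.i.d. variables.

Several ideas are borrowed, and are proved here in full. From [1] come reordering the items of a bin, telescoping counts along a path, the final Cauchy–Schwarz step in (a), Lemma 6, and the factor-3 phases in Lemma 7. The calculation in Lemma 4 is Hajek's [4]. Distance to a cone is the Lyapunov function used for state-space collapse in queueing by Eryilmaz and Srikant [7] and by Maguluri and Srikant [8].

Sections 2–4 prove Theorem 1. An appendix, not needed for that proof, uses the same lemmas to obtain the guarantees of the algorithm SS\* of [1] without randomization or linear programming.

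## 2. Prices and the square-root bound

A *move* of size $s$ is a pair $h\to h+s$ with $0\le h\le B-s$. Its *slope* at a profile $x$ is $x_{h+s}-x_h$. The move is *legal* if $h=0$ or $x_h>0$.

A legal move adds $d=e_{h+s}-e_h$ to the profile, where the $e_h$ are unit vectors except that $e_0=e_B=0$. Its slope equals $\langle x,d\rangle$, and
$$|x+d|^2-|x|^2=2\langle x,d\rangle+|d|^2,\qquad |d|^2\le2. \tag{1}$$

Slopes are integers. For $s<B$ we have $|d|^2\in\{1,2\}$, and for $s=B$ there is only one move. Hence SS always makes a legal move of least slope. Call this least slope the *price* $y_s=y_s(x)$ of size $s$. Opening a bin is always legal, so $y_s\le x_s$.

**Lemma 1.** *If sizes $s_1,\dots,s_k$ have sum $h\le B$, then $y_{s_1}+\dots+y_{s_k}\le x_h$.*

*Proof.* We may assume that the left side is positive. Order the sizes by decreasing price, so that every nonempty initial sum of the prices is positive. Put $h_i=s_1+\dots+s_i$. We show by induction that
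$$x_{h_i}\ge y_{s_1}+\dots+y_{s_i}.$$
This is clear for $i=0$. If it holds for some $i<k$, then $h_i=0$ or $x_{h_i}>0$. So the move $h_i\to h_{i+1}$ is legal, and $x_{h_{i+1}}-x_{h_i}\ge y_{s_{i+1}}$. ∎

Since $x_B=0$, every price vector lies in the closed cone
$$Y=\{y\in\mathbb R^U:\ y_{s_1}+\dots+y_{s_k}\le0\text{ whenever }s_1+\dots+s_k=B\}.$$

**Lemma 2.** *If $w_n=o(n)$, then $\mathbb Ey_S\le0$ for all $y\in Y$, and every size is a live level. If $w_n=O(1)$, there is $\varepsilon\in(0,1]$ such that $\mathbb Ey_S\le-\varepsilon\|y\|$ for all $y\in Y$.*

*Proof.* Fix $y\in Y$, and group the terms of $y_{S_1}+\dots+y_{S_n}$ by the bins of an optimal packing. A full bin contributes at most $0$. Any other bin contributes at most $B\|y\|$ and has waste at least $1/B$. Therefore
$$n\,\mathbb Ey_S\le \mathbb E\big[(y_{S_1}+\dots+y_{S_n})^+\big]\le B^2\|y\|\,w_n. \tag{2}$$
If $w_n=o(n)$, this gives $\mathbb Ey_S\le0$. If some size were not live, its indicator vector would lie in $Y$ and have positive mean. So every size is live.

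Now let $w_n=O(1)$. If $y\ne0$ and $\mathbb Ey_S=0$, then $y_S$ has positive variance. By the central limit theorem the middle term of (2) is then $\Omega(\sqrt n)$, a contradiction. So the linear function $\mathbb Ey_S$ is negative on the compact set $\{y\in Y:\|y\|=1\}$, which gives $\varepsilon$. ∎

**Proof of Theorem 1(a).** Let $X_t$ be the profile after $t$ items. By (1) and Lemma 2, each item increases $\mathbb E|X_t|^2$ by at most $2$. Since $\sum_{h=1}^{B-1}(1-h/B)^2<B/3$, Cauchy–Schwarz gives
$$\mathbb EW_n\le\sqrt{B/3}\;\mathbb E|X_n|\le\sqrt{2nB/3}.\qquad∎$$

## 3. The constant and logarithmic upper bounds

In this section and the next, assume $w_n=O(1)$. Let $K$ be the closed cone of vectors at which no move has negative slope, and let $V$ be the distance to it:
$$K=\{z\in\mathbb R^{B+1}: z_0=z_B=0,\ z_h\le z_{h+s}\text{ for every move}\},\qquad V(x)=\min_{z\in K}|x-z|.$$

**Lemma 3.** *Let $x$ be the profile of a packing.*

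1. *If $h$ is not a dead end, then $x_h\le V(x)$.*
2. *$V(x)\le B^{3/2}\|y(x)\|$.*
3. *If SS packs an item of size $s$ and produces $x'$, then $|V(x')-V(x)|\le\sqrt2$ and $V(x')^2\le V(x)^2+2y_s+2$.*

*Proof.* 1. We may assume $x_h>0$. Then $0\preceq h\preceq B$, so every $z\in K$ has $0=z_0\le z_h\le z_B=0$.

2. Put $z_h=\min\{x_g: h\preceq g\le B\}$. Then $z\in K$. Every move has slope at least $-\|y\|$ at $x$. For legal moves this is the definition of price, and illegal moves have nonnegative slope. Summing along a path of at most $B$ moves from $h$ to the minimizing $g$ gives $0\le x_h-z_h\le B\|y\|$. At most $B-1$ of these differences are nonzero.

3. Write $x'=x+d$. The first claim holds because $V$ is 1-Lipschitz. Let $z\in K$ be nearest to $x$. Since $\langle x,d\rangle=y_s$ and $\langle z,d\rangle\ge0$,
$$V(x')^2\le|x-z+d|^2=V(x)^2+2\langle x,d\rangle-2\langle z,d\rangle+|d|^2\le V(x)^2+2y_s+2.\qquad∎$$

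Put $V_t=V(X_t)$ and $\lambda=\varepsilon/(8B^{3/2})$.

**Lemma 4.** *$\mathbb Ee^{\lambda V_t}\le\lambda^{-2}$ for all $t$.*

*Proof.* Let $\mathbb E_t$ denote expectation given the first $t$ items, and let $\Delta=V_{t+1}-V_t$. By Lemmas 2 and 3,
$$2V_t\,\mathbb E_t\Delta\le\mathbb E_t[V_{t+1}^2-V_t^2]\le2-2\varepsilon\|y(X_t)\|\le2-16\lambda V_t.$$

If $V_t\ge1/(4\lambda)$, this gives $\mathbb E_t\Delta\le-4\lambda$. Using $\Delta^2\le2$ and $e^u\le1+u+u^2$ for $|u|\le1$, we get $\mathbb E_te^{\lambda\Delta}\le1-2\lambda^2$. If $V_t<1/(4\lambda)$, then $e^{\lambda V_{t+1}}\le e^{1/4+\sqrt2/8}<2$. In both cases,
$$\mathbb E_te^{\lambda V_{t+1}}\le(1-2\lambda^2)e^{\lambda V_t}+2. \tag{3}$$
The lemma follows by induction from $V_0=0$. ∎

**Proof of Theorem 1(b).** Every dead end has count at most $1$, and every other level has count at most $V_n$. So $\mathbb EW_n\le B(1+\mathbb EV_n)=O(1)$. ∎

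The following invariant serves both halves of (c).

**Lemma 5.** *Suppose that $x_h\le Mh$ for all $h$, and that SS packs an item of size $s$ with $x_s\le M-1$. Then the new profile also satisfies $x'_h\le Mh$ for all $h$.*

*Proof.* If SS makes the move $g\to g+s$, only the count at $g+s$ can rise. The slope is $y_s\le x_s\le M-1$, so $x'_{g+s}\le x_g+M\le M(g+s)$. ∎

**Proof of the upper bound in Theorem 1(c).** Let $M=1+\max_{0\le t<n}V_t$. Every size $s$ is live, so Lemma 3(1) gives $x_s\le M-1$ at each of the first $n$ arrivals. By Lemma 5, the final counts satisfy $x_h\le Mh$, and hence $W_n\le B^2M$. By Jensen's inequality and Lemma 4,
$$e^{\lambda\,\mathbb E[M-1]}\le\sum_{t=0}^{n-1}\mathbb Ee^{\lambda V_t}\le n\lambda^{-2}.$$
Thus $\mathbb EW_n\le B^2\big(1+\lambda^{-1}\ln(n/\lambda^2)\big)$. ∎

## 4. The logarithmic lower bound

We show that $O(D)$ suitably chosen items force $D$ bins into a dead end. For $D$ a small multiple of $\log n$, such a run is likely to occur.

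**Lemma 6.** *A nontrivial dead end is a sum of sizes, at least one of which does not divide $B$.*

*Proof.* Call a level *plain* if every way of writing it as a sum of sizes uses only divisors of $B$. Suppose that SS raises the count of some plain level to $2$, and let $g\to g+s$ be the first move that does so. Then $s$ divides $B$ and $g$ is plain. So $x_g\le1$, and the move increases $|x|^2$ by at least $3-1=2$.

But a better move exists. If some level divisible by $s$ is occupied, the move from the highest such level has negative slope, and does not increase $|x|^2$. Otherwise, opening a bin increases $|x|^2$ by at most $1$. So no plain level ever has count $2$. ∎

**Lemma 7.** *Let $h$ be a nontrivial dead end, let $D\ge1$ be an integer, and put $C=3^BB^3$. From any packing whose counts are all at most $D$, some list of at most $CD$ further items makes SS reach $x_h\ge D$.*

*Proof.* By Lemma 6, write $h=s_0+\dots+s_k$ with $s_0\nmid B$. Put $h_i=s_0+\dots+s_i$ and $A_i=3^{k-i}D$. In phase $i=0,\dots,k$, supply items of size $s_i$ for as long as $x_{h_i}<A_i$. A bin holds at most $B$ items, so a phase that opens only finitely many bins must end.

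*Phase 0 opens at most $A_0B^2/2$ bins.* Lemma 5 applies throughout the phase with $M=A_0$, so at most $A_0B^2/2$ bins are open at any time. Every bin opened in this phase stays open during it, because $s_0\nmid B$.

*Phase $i\ge1$ opens no bins.* Write $g=h_{i-1}$, $s=s_i$ and $A=A_i$. At the start of the phase,
$$x_g+x_{g+s}\ge3A. \tag{4}$$
While (4) holds and $x_{g+s}<A$, the move $g\to g+s$ is legal and has slope less than $-A$. Opening a bin has slope at least $0$, and a move out of level $g+s$ has slope greater than $-A$. So SS does neither. A bin leaving level $g$ arrives at level $g+s$, so (4) persists.

Hence every phase ends, and finally $x_h\ge A_k=D$. The supplied items went into at most $BD+A_0B^2/2\le A_0B^2$ bins. As $k<B$, there are at most $CD$ items. ∎

**Proof of the lower bound in Theorem 1(c).** Let $Z_t$ be the number of bins at dead ends after $t$ items. It never decreases, since adding an item to such a bin leaves it at a dead end. Also $W_n\ge Z_n/B$.

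Let $p$ be the least probability of a size. For large $n$ put
$$D=\lfloor c\ln n\rfloor,\qquad L=CD,\qquad m=\lfloor n/L\rfloor,$$
where the constant $c>0$ is small enough that $p^L\ge n^{-1/2}$. Let $q_j=\Pr(Z_{jL}<D)$, which is nonincreasing in $j$. By Lemma 4, $\Pr(V_t>D)\le\delta:=\lambda^{-2}e^{-\lambda D}$ for every $t$.

If $Z_{jL}<D$ and $V_{jL}\le D$, then all counts at time $jL$ are at most $D$, by Lemma 3(1). Given any such history, the next $L$ items begin with the list from Lemma 7 with probability at least $p^L$. So for $0\le j<m$,
$$q_j-q_{j+1}\ge p^L(q_j-\delta)\ge p^L(q_m-\delta).$$
Summing over $j$ gives $q_m\le\delta+\sqrt n/m=o(1)$. Thus $W_n\ge D/B$ with probability tending to $1$, and $\mathbb EW_n=\Omega(\log n)$. ∎

This completes the proof of Theorem 1.

## Appendix. One algorithm for all distributions

Theorem 6.2 of [1] gives a randomized algorithm SS\* that estimates the distribution and solves linear programs. A different, deterministic algorithm has the same guarantees.

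**Theorem 2.** *There is a deterministic online algorithm, knowing only $B$ and using $O(B)$ operations per item, whose expected waste is at most $w_n+O(\sqrt n)$ for every distribution, and is $O(1)$ if $w_n=O(1)$.*

An optimal packing has at least $n/B$ bins, so the expected ratio to the optimum also tends to $1$.

*Proof.* Maintain two separate packings.

- The *cautious* packing uses the rule SS′ of [1]. This is SS restricted to moves that open a bin, or that end at a level from which $B$ can be reached using sizes this packing has already seen.
- The *capped* packing, in the spirit of [6], runs SS on its unretired bins. If item $t$ brings a bin to level $h$ and makes $x_h>\sqrt t\,(1-h/B)$, that bin is retired. It leaves the profile and receives no more items.

Item $t$ goes to the cautious packing if that packing has at most $\sqrt t$ open bins, and to the capped packing otherwise. This choice does not depend on the size of item $t$. Each step takes $O(B)$ operations, including updating the table of levels that can reach $B$ when a new size appears.

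*Arbitrary distributions.* Before item $t$, the capped profile satisfies $x_h\le\sqrt t\,(1-h/B)$ for all $h$. Fix this profile, and sum Lemma 1 over the bins of an optimal packing of $n$ fresh items. This gives $\mathbb Ey_S\le\sqrt t\,w_n/n$.

Let $r_t$ be the waste retired at step $t$, and let $\Phi_t=|x|^2$ for the capped profile after that step. A retirement lowers $|x|^2$ by $2x_h-1\ge2\sqrt t\,r_t-1$. So, wherever item $t$ is sent, (1) gives
$$\mathbb E\left[r_t+\frac{\Phi_t-\Phi_{t-1}}{2\sqrt t}\right]\le\frac{w_n}n+\frac3{2\sqrt t}.$$
Summation by parts shows that $\sum_{t\le n}(\Phi_t-\Phi_{t-1})/\sqrt t\ge0$. The expected retired waste is therefore at most $w_n+3\sqrt n$. The unretired bins waste at most $B\sqrt n$, and the cautious packing wastes at most $\sqrt n+1$.

*The case $w_n=O(1)$.* We may regard each packing as reading its own infinite i.i.d. stream. Let $T$ be the number of items the cautious stream needs to show every size. It has an exponential tail, so after decreasing $\varepsilon$ we may assume $\mathbb Ee^{\lambda T}<\infty$.

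Every size is live, so all cautious bins are at live levels. After $T$ items, the permitted moves are exactly the legal moves ending at live levels. Define prices using these moves. The proof of Lemma 1 with $h=B$ uses no others, so $y\in Y$. Every occupied level has a path to $B$ through live levels, so $x_h\le B\|y\|$ as in Lemma 3(2).

Hence parts 2 and 3 of Lemma 3, and therefore (3), hold from time $T$ with $|x|$ in place of $V(x)$. Up to time $T$ we have $|x|\le T$. So after any fixed number of cautious items, $\mathbb Ee^{\lambda|x|}\le\lambda^{-2}+\mathbb Ee^{\lambda T}$. The number $Q_k$ of open bins after $k$ cautious items thus has an exponential tail, uniformly in $k$.

Let $N$ be the number of items ever sent to the capped packing. If item $t$ is sent there after $k$ cautious items, then it is the $(t-k)$-th capped item, and $t<Q_k^2$. So $N\le\sum_k(Q_k^2-k)^+$, which has finite mean by the tail bound. Since $|Q_{k+1}-Q_k|\le1$, the cautious packing has at most $Q_n+N$ open bins at time $n$. The total waste is at most $Q_n+2N$, whose mean is $O(1)$. ∎
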